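\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{xxthm}{Theorem}
\renewcommand{\thexxthm}{\Alph{xxthm}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fun}{\mathsf{Fun}}
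\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Tow}{\mathsf{Tow}}
\newcommand{\poly}[1]{\mathsf{Poly}^{\leq #1}}
\newcommand{\ob}{\mathsf{ob}}
\newcommand{\mor}{\mathsf{mor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Symplectic Weiss calculus from a straight-line homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carr and Taggart that functors on
symplectic vector spaces admit a Weiss calculus, and that this calculus is
equivalent to unitary calculus. No result from unitary or orthogonal calculus
is assumed. The connectivity estimates used in earlier constructions of the
Weiss tower are replaced by the fact that the segment from $(v,0)$ to $(0,w)$
misses the origin when $v$ and $w$ are non-zero. The same argument constructs
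the orthogonal, unitary and quaternion towers.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

A Weiss calculus approximates a functor from vector spaces to spaces by a tower
of polynomial functors. Weiss~\cite{Weiss,WeissErratum} built such a tower for
real inner product spaces, and the complex version is developed
in~\cite{Taggart}. Carr and Taggart~\cite{CT} showed that there is also a
calculus for symplectic vector spaces, and that it agrees with the complex one.
In this article we reprove their result, including the foundations which they
import from unitary calculus.

\subsection*{Symplectic Weiss calculus}
Write $\J^\bO$, $\J^\bU$ and $\J^\bH$ for the categories of finite-dimensional
inner product spaces over $\bR$, $\bC$ and $\bH$, and $\J^\bS$ for the category
of finite-dimensional real symplectic vector spaces. In each case the morphisms
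are the linear maps which preserve the form. Let $L$ be the smallest non-zero
object: $\bR$, $\bC$, $\bH$ or the symplectic plane. For a functor $F$ from one
of these categories to the $\infty$-category $\T$ of spaces, put
\[
\tau_nF(V)=\lim_{0\neq U\to L^{n+1}}F(V\oplus U),
\qquad
T_nF=\colim\bigl(F\to\tau_nF\to\tau_n^2F\to\cdots\bigr).
\]
The functor $F$ is \emph{$n$-polynomial} if the canonical map
$t_F\colon F\to\tau_nF$ is an equivalence.

\begin{xxthm}\label{thm:A}
Let $\J$ be $\J^\bS$, $\J^\bO$, $\J^\bU$ or $\J^\bH$, and let $n\geq0$.
\begin{enumerate}
\item The maps $F\to T_nF$ exhibit $T_n$ as a left adjoint to the inclusion of
the $n$-polynomial functors in $\Fun(\J,\T)$, and $T_n$ is left exact.
\item Every $n$-polynomial functor is $(n+1)$-polynomial.
\end{enumerate}
Consequently the $T_nF$ form a tower $\Tow(F)$ under $F$, naturally in $F$.
\end{xxthm}

The imaginary part of a Hermitian inner product is a symplectic form, and this
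defines a functor $\Im\colon\J^\bU\to\J^\bS$.

\begin{xxthm}\label{thm:B}
The restriction functor $\Im^\ast\colon\Fun(\J^\bS,\T)\to\Fun(\J^\bU,\T)$ is an
equivalence. It identifies the $n$-polynomial functors on the two sides for
every $n\geq 0$. If $\Im_!$ denotes its inverse, then there is an equivalence
\[
\Tow^\bS(F)\simeq\Im_!\Tow^\bU(\Im^\ast F)
\]
of towers under $F$, natural in $F\colon\J^\bS\to\T$.
\end{xxthm}

Together these give the main result of~\cite{CT}, which is stated there as the
first two theorems of the introduction. The case $\J=\J^\bH$ of
Theorem~\ref{thm:A} also gives the quaternion tower of~\cite[Part~2]{CT}. We do
not treat the other results of that part.

\subsection*{The proof and earlier work}
In~\cite{CT} the functor $\Im$ is shown to be an equivalence by a study of
Quillen's bracket construction, and the calculus is then transported from
$\J^\bU$. The hard step lies in the calculus being transported: one must know
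that $T_nF$ is $n$-polynomial. This is not formal, because there are two maps
\[
t_{\tau_nF},\ \tau_n(t_F)\colon\tau_nF\longrightarrow\tau_n^2F.
\]
The first occurs in the sequence defining $T_nF$, and the second in the
sequence computing $\tau_nT_nF$. Weiss~\cite{WeissErratum} deals with this by
estimating how much $\tau_n$ improves the connectivity of a map, and the
unitary and quaternion constructions follow him. Anel, Biedermann, Finster and
Joyal~\cite{ABFJ} recently gave another construction of the orthogonal tower,
from a general theory of \emph{tidy maps}. They too use connectivity estimates,
to verify that the relevant maps are tidy.

Our observation is that the two maps above are homotopic. The functor $\tau_n$
is the internal hom, for Day convolution, out of
$S_n(V)=V^{n+1}\smallsetminus\{0\}$. The two maps are induced by
\[
S_n(V)\times S_n(W)\longrightarrow S_n(V\oplus W),\qquad
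(v,w)\longmapsto(v,0)\quad\text{and}\quad(v,w)\longmapsto(0,w),
\]
and these are joined by a straight line. The further coherence that is needed
holds automatically, because the unit of Day convolution is terminal. This one
homotopy shows that $T_nF$ is $n$-polynomial, that it is universal, and that
$n$-polynomial functors are $(n+1)$-polynomial. The last statement has a
separate proof in the classical treatment~\cite[Proposition~5.4]{Weiss}. We use
no connectivity estimates, no Thom spaces or cofiber sequences of Stiefel
manifolds, and no bracket construction.

The remaining ingredients are known, and we include their proofs. The
comparison along $\Im$ is due to Carr and Taggart. The description of $\tau_n$
by spheres, and its proof by eigenspace decomposition, go back
to~\cite[\S4]{Weiss}. The Day convolution viewpoint is that of
Hendrian~\cite{Hendrian} and of~\cite{ABFJ}. Factoring each step of a sequence
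through something with the desired property is the strategy of
Goodwillie~\cite[Lemma~1.9]{Goodwillie} and Rezk~\cite{RezkStreamlined}, and
the relation $t\tau\simeq\tau t$ is a homotopical form of Kelly's notion of a
well-pointed endofunctor~\cite{Kelly}.

\subsection*{The use of $\infty$-categories}
We regard a topological category as an $\infty$-category through its coherent
nerve, and all limits and colimits are $\infty$-categorical. The colimit of a
continuous functor to spaces is computed by the bar construction. Besides the
basic theory of~\cite{HTT}, we use two general results.

\smallskip
\noindent\emph{Day convolution}
\cite[Corollary~4.8.1.12 and Remark~4.8.1.13]{HA}.
If $(\J,\oplus,0)$ is a small symmetric monoidal $\infty$-category, then
$\Fun(\J,\T)$ has a closed symmetric monoidal structure $\otimes$ for which the
Yoneda embedding $U\mapsto\J(U,-)$ is symmetric monoidal. Maps $A\otimes B\to C$
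correspond to maps $A(V)\times B(W)\to C(V\oplus W)$ of functors on
$\J\times\J$. The internal hom is $[A,F](V)=\Map(A,F(V\oplus-))$.

\smallskip
\noindent\emph{Segal spaces} \cite[Theorem~7.7]{RezkCSS}.
A map of Segal spaces which is fully faithful and essentially surjective is a
weak equivalence in the complete Segal space model structure. Since constant
simplicial spaces are complete Segal spaces, such a map induces an equivalence
on realizations.

\section{Polynomial functors and spheres}

In this section we compare the unitary and symplectic indexing categories, and
then express $\tau_n$ in terms of spheres. We give $\J(V,W)$ its topology as a
subspace of the space of linear maps. Each of the four categories is symmetric
monoidal under direct sum, its unit $0$ is initial, and every object is
isomorphic to some $L^d$.

\subsection{The unitary and symplectic categories}
We take Hermitian inner products to be linear in the second variable, so that
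$\omega=\Im\langle-,-\rangle$ satisfies $\omega(u,iu)=|u|^2$.

\begin{lem}\label{lem:Im}
The functor $\Im\colon\J^\bU\to\J^\bS$ is an equivalence of symmetric monoidal
$\infty$-categories.
\end{lem}

\begin{proof}
The functor preserves direct sums, and it is essentially surjective because
symplectic bases exist. We show by induction on $\dim V$ that
$\J^\bU(V,W)\to\J^\bS(\Im V,\Im W)$ is a weak equivalence. Both spaces are
points if $V=0$, and both are empty if $\dim V>\dim W$. Otherwise write
$V=V'\oplus\bC$. On each side, restriction to $V'$ is an equivariant map between
homogeneous spaces of the automorphism group of $W$, and so is a fiber bundle.
By induction it suffices to compare the fibers over a point $j\in\J^\bU(V',W)$.

The Hermitian complement $W'$ of $jV'$ is also its symplectic complement. The
map of fibers is therefore
\[
\{u\in W' : |u|=1\}\longrightarrow\{(u,v)\in W'\times W' : \omega(u,v)=1\},
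\qquad u\longmapsto(u,iu).
\]
This is the inclusion of a deformation retract: move $v$ along a straight line
to $iu/|u|^2$, and then rescale $u$.
\end{proof}

\subsection{Polynomial functors}
From now on $\J$ is any of the four categories, and $\E=\Fun(\J,\T)$. Let
$\C_n\subseteq\J_{/L^{n+1}}$ be the full subcategory of maps with non-zero
source. The following is the definition of~\cite[\S2.4]{CT}.

\begin{definition}\label{def:poly}
For $F\in\E$, let $\tau_nF(V)=\lim_{U\in\C_n}F(V\oplus U)$, and let
$t_F\colon F\to\tau_nF$ be induced by the maps $0\to U$. We write
$\poly{n}\subseteq\E$ for the full subcategory of \emph{$n$-polynomial}
functors, those for which $t_F$ is an equivalence. We write $T_nF$ for the
colimit of the sequence of maps $t_{\tau_n^kF}\colon\tau_n^kF\to\tau_n^{k+1}F$,
$k\geq0$.
\end{definition}

Since $0$ is initial, the unit $\one=\J(0,-)$ of Day convolution is a terminal
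object of $\E$. Put
\[
Z_n=\colim_{U\in\C_n^\op}\J(U,-)\in\E.
\]
As $[\J(U,-),F]\simeq F(-\oplus U)$, we have $\tau_n\simeq[Z_n,-]$, and $t$ is
induced by the unique map $Z_n\to\one$.

\subsection{Spheres}
Let $S_n\in\E$ be the functor $S_n(W)=W^{n+1}\smallsetminus\{0\}$. Its
definition does not involve the form on $W$.

\begin{prop}\label{prop:sphere}
There is an equivalence $Z_n\simeq S_n$, and this object of $\E$ is compact.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Im}, $\Im^\ast$ is an equivalence which carries the
symplectic $Z_n$ and $S_n$ to the unitary ones. We may therefore assume that
$L$ is $\bR$, $\bC$ or $\bH$. Put $X=L^{n+1}$, so that $W^{n+1}=\Hom_L(X,W)$.

Let $P(W)\subseteq\Hom_L(X,W)$ be the space of non-zero partial isometries.
These are the maps which are isometric on a non-zero subspace of $X$, called
the \emph{domain}, and vanish on its orthogonal complement. Write
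$\varphi\leq\psi$ if the domain of $\varphi$ lies in that of $\psi$ and the two
maps agree on it. Then $P(W)$ is a topological poset, continuously functorial in
$W$. The degenerate simplices of its nerve form a union of components, so the
geometric realization $|P(W)|$ of the nerve is a homotopy colimit.

\smallskip
\emph{Step 1: $Z_n\simeq|P(-)|$.}
The projection from $\C_n$ to the category of non-zero objects of $\J$ is the
right fibration classified by $\J(-,X)$. Hence $Z_n(W)$ is the colimit of the
contravariant functor $U\mapsto\J(U,X)\times\J(U,W)$ on non-zero objects. By the
bar construction this is, naturally in $W$, the realization of the following
category $A(W)$ internal to spaces. Its objects are the triples $(U,x,w)$ with
$U\in\{L,\dots,L^{n+1}\}$, $x\in\J(U,X)$ and $w\in\J(U,W)$. Each
$g\in\J(U',U)$ gives a morphism $(U',xg,wg)\to(U,x,w)$.

There is a natural functor $A(W)\to P(W)$ sending $(U,x,w)$ to $wx^\ast$. On
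objects it is a surjective fiber bundle, namely a principal
$\J(L^d,L^d)$-bundle over the partial isometries of rank $d$. A morphism
$(U',x',w')\to(U,x,w)$ exists precisely when $w'x'^\ast\leq wx^\ast$, and it is
then given by $g=x^\ast x'$. Thus
\[
\begin{tikzcd}
\mor\,A(W)\ar[r]\ar[d] & \mor\,P(W)\ar[d]\\
\ob\,A(W)\times\ob\,A(W)\ar[r] & \ob\,P(W)\times\ob\,P(W)
\end{tikzcd}
\]
is a pullback along a fibration, hence a homotopy pullback. In both categories
the target map is a fiber bundle, so both nerves are Segal spaces. We have shown
that the map between them is essentially surjective and fully faithful. It is
therefore an equivalence on realizations.

\smallskip
\emph{Step 2: $|P(-)|\simeq S_n$.}
Consider the natural continuous map
\[
|P(W)|\longrightarrow\Hom_L(X,W),\qquad
(\varphi_0<\dots<\varphi_q;\,s_0,\dots,s_q)\longmapsto f=\sum_is_i\varphi_i,
\]
where $s_i>0$ and $\sum_i s_i=1$. If $p_i$ is the orthogonal projection onto the
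domain $D_i$ of $\varphi_i$, then $f=\varphi_q\circ\sum_is_ip_i$ is the polar
decomposition of $f$. So the distinct non-zero singular values of $f$ are the
numbers $\lambda_i=s_i+\dots+s_q$, with $\lambda_0=1$, and $D_i$ is the sum of
the eigenspaces of $(f^\ast f)^{1/2}$ for $\lambda_0,\dots,\lambda_i$.
Conversely, these formulas recover a unique preimage from the polar
decomposition of any $f$ of operator norm one. As $|P(W)|$ is compact, the map
is a homeomorphism onto the unit sphere of the operator norm. The inclusion of
this sphere in $S_n(W)$ is a homotopy equivalence.

\smallskip
\emph{Step 3: compactness.}
Representable functors are compact, and compact objects are closed under finite
colimits. The functor $|P(-)|$ is built by attaching $\Delta^q\times E_d$ along
$\partial\Delta^q\times E_d$, once for each of the finitely many sequences
$d=(0<d_0<\dots<d_q\leq n+1)$. Here $E_d(W)$ is the space of chains in $P(W)$
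with ranks $d$. It is a bundle with fiber $\J(D_q,W)$ over the closed manifold
of flags $D_0\subset\dots\subset D_q\subseteq X$ with dimensions $d$.
Triangulate this manifold, and trivialize $D_q$ isometrically over each simplex.
This builds $E_d$ from finitely many cells $\Delta^r\times\J(L^{d_q},-)$. All
these attachments are along objectwise cofibrations, so they are pushouts in
$\E$. Hence each $E_d$ is compact, and so is $|P(-)|$.
\end{proof}

\begin{cor}\label{cor:tau}
We have $\tau_n\simeq[S_n,-]$, and $t$ is induced by the unique map
$z_n\colon S_n\to\one$. The functor $\tau_n$ preserves limits and sequential
colimits.
\end{cor}

\begin{proof}
We have $\tau_nF(V)\simeq\Map(S_n,F(V\oplus-))$, and $S_n$ is compact.
\end{proof}

\begin{rem}
Mapping the bar construction of Step~1 into $F(V\oplus-)$ gives the derived
space of sections which~\cite{CT} uses to model $\tau_nF(V)$. Mapping $|P(-)|$
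into it gives Weiss's homotopy limit over the topological poset of subspaces.
So nothing depends on the choice between these models.
\end{rem}

\section{The Weiss tower}

We now prove Theorem~\ref{thm:A}. Both parts are deduced from the diagram in
Lemma~\ref{lem:key}.

\subsection{The straight-line homotopy}
When two degrees occur together we write $t^n_F$ for the map $F\to\tau_nF$.

\begin{lem}\label{lem:key}
Let $m\geq n$ and $F\in\E$. The naturality square of $t^n$ at the map
$t^m_F\colon F\to\tau_mF$ is the composite of two commutative squares
\[
\begin{tikzcd}[column sep=large]
F\ar[r,"t^m_F"]\ar[d,"t^n_F"'] &
\tau_mF\ar[r,equal]\ar[d,"\rho"] &
\tau_mF\ar[d,"t^n_{\tau_mF}"]\\
\tau_nF\ar[r,equal] &
\tau_nF\ar[r,"\tau_n(t^m_F)"'] &
\tau_n\tau_mF.
\end{tikzcd}
\]
If $m=n$ then $\rho$ is the identity, and in particular
$\tau_n(t_F)\simeq t_{\tau_nF}$.
\end{lem}

\begin{proof}
Let $\iota\colon S_n\to S_m$ append $m-n$ zero vectors. We construct a diagram
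\[
\begin{tikzcd}[column sep=large]
S_n\otimes S_m\ar[r,"\id\otimes z_m"]\ar[d,"z_n\otimes\id"'] &
S_n\ar[r,equal]\ar[d,"\iota"] &
S_n\ar[d,"z_n"]\\
S_m\ar[r,equal] &
S_m\ar[r,"z_m"'] &
\one
\end{tikzcd}
\]
in $\E$. The two composites in the left square correspond to the natural maps
$S_n(V)\times S_m(W)\to S_m(V\oplus W)$ which send $(v,w)$ to $(\iota v,0)$ and
to $(0,w)$. The formula
\[
(v,w,s)\longmapsto\bigl((1-s)\,\iota v,\ s\,w\bigr)
\in V^{m+1}\oplus W^{m+1},\qquad 0\leq s\leq1,
\]
never takes the value zero. It is natural in $V$ and $W$ because the morphisms
of $\J$ are linear. So it is a homotopy which fills the left square.

Any span extends to a square with terminal last vertex, uniquely up to
contractible choice. This provides the right square. It also identifies the
outer rectangle with the square $z_n\otimes z_m\colon\Delta^1\times\Delta^1\to\E$,
since the two extend the same span. Now apply $[-,F]$ and put $\rho=[\iota,F]$.
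Under the natural equivalence $[A\otimes B,F]\simeq[A,[B,F]]$, the square
$z_n\otimes z_m$ becomes the naturality square in the statement.
\end{proof}

\subsection{Polynomial approximation}
In this subsection $n$ is fixed, and we write $\tau=\tau_n$ and $T=T_n$.

\begin{prop}\label{prop:poly}
For every $F\in\E$, the functor $TF$ is $n$-polynomial.
\end{prop}

\begin{proof}
Since $\tau$ preserves sequential colimits, the arrow $t_{TF}$ is the colimit in
$\Fun(\Delta^1,\E)$ of the sequence
\[
t_F\longrightarrow t_{\tau F}\longrightarrow t_{\tau^2F}\longrightarrow\cdots,
\]
whose maps are naturality squares of $t$. Apply Lemma~\ref{lem:key} to each
$\tau^kF$, with $m=n$. This refines the sequence to
\[
t_F\longrightarrow\id_{\tau F}\longrightarrow t_{\tau F}\longrightarrow
\id_{\tau^2F}\longrightarrow t_{\tau^2F}\longrightarrow\cdots.
\]
The identity arrows form a cofinal subsequence. Hence $t_{TF}$ is a colimit of
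equivalences, and so is an equivalence.
\end{proof}

\begin{prop}\label{prop:universal}
If $G$ is $n$-polynomial, then $\Map(TF,G)\to\Map(F,G)$ is an equivalence for
every $F\in\E$. Moreover, $T$ preserves finite limits.
\end{prop}

\begin{proof}
We claim that $u\mapsto t_G^{-1}\circ\tau(u)$ is inverse to the restriction map
$t_F^\ast\colon\Map(\tau F,G)\to\Map(F,G)$. For $u\colon F\to G$, naturality of
$t$ gives $t_G^{-1}\circ\tau(u)\circ t_F\simeq u$. For $v\colon\tau F\to G$,
Lemma~\ref{lem:key} and naturality give
\[
t_G^{-1}\circ\tau(v)\circ\tau(t_F)\simeq
t_G^{-1}\circ\tau(v)\circ t_{\tau F}\simeq v.
\]
These homotopies are natural in $u$ and $v$, which proves the claim. Applying it
to each $\tau^kF$, we obtain
\[
\Map(TF,G)\simeq\lim_k\Map(\tau^kF,G)\simeq\Map(F,G).
\]
Finally, each $\tau^k$ preserves limits, and sequential colimits of spaces
commute with finite limits.
\end{proof}

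\subsection{Assembling the tower}

\begin{prop}\label{prop:nested}
If $F$ is $n$-polynomial and $m\geq n$, then $F$ is $m$-polynomial.
\end{prop}

\begin{proof}
The symmetry of $\otimes$ identifies $t^n_{\tau_mF}$ with $\tau_m(t^n_F)$. So
both outer vertical maps in Lemma~\ref{lem:key} are equivalences. The left
square then gives $\rho$ a right inverse, and the right square gives it a left
inverse. Thus $\rho$ is an equivalence, and by the left square so is $t^m_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part~(1) is Propositions~\ref{prop:poly} and~\ref{prop:universal}, and part~(2)
is Proposition~\ref{prop:nested}. By~(1), $\id\to T_n$ is initial among natural
transformations from the identity to an endofunctor of $\E$ with values in
$\poly{n}$. By~(2), the space of natural transformations $T_{n+1}\to T_n$ under
the identity is therefore contractible. A tower is freely specified by its
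successive maps, so we obtain a functor
\[
\Tow\colon\E\longrightarrow\Fun(\mathbf{Z}_{\geq0}^\op,\E),\qquad
\Tow(F)=(\cdots\to T_2F\to T_1F\to T_0F),
\]
together with a natural map from the constant tower.
\end{proof}

\begin{rem}\label{rem:unique}
The proof shows that $\Tow$, with its map from the constant tower, is determined
up to contractible choice by the subcategories $\poly{n}\subseteq\E$.
\end{rem}

\section{The equivalence of calculi}

It remains to compare the symplectic and unitary towers. Superscripts indicate
the indexing category.

\subsection{Weiss towers}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:Im}, $\Im$ is a symmetric monoidal equivalence, so $\Im^\ast$
is an equivalence. Since $\Im$ sends $\bC^{n+1}$ to the symplectic space
$L^{n+1}$ and preserves and reflects the zero object, it induces an equivalence
$\C_n^\bU\simeq\C_n^\bS$. Hence
\[
(\tau_n^\bS F)(\Im V)\simeq\lim_{U\in\C_n^\bU}F(\Im V\oplus\Im U)
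\simeq(\tau_n^\bU\Im^\ast F)(V),
\]
compatibly with the maps from $F(\Im V)$. So $F$ is $n$-polynomial if and only
if $\Im^\ast F$ is. Thus $\Im^\ast$ matches the subcategories $\poly{n}$ for all
$n$, and by Remark~\ref{rem:unique} it matches the towers:
$\Im^\ast\Tow^\bS(F)\simeq\Tow^\bU(\Im^\ast F)$, naturally and under
$\Im^\ast F$. Applying $\Im_!$ completes the proof.
\end{proof}

\begin{rem}
Both theorems also hold for functors to pointed spaces. Indeed,
$\Fun(\J,\T_\ast)\simeq\E_{\one/}$, limits and sequential colimits there are
computed in $\E$, and $T_n$ and $\Im^\ast$ preserve $\one$. In particular
$\Im^\ast$ identifies the layers $\operatorname{fib}(T_nF\to T_{n-1}F)$ of the
two towers, and the $n$-homogeneous functors of the two calculi.
\end{rem}

\end{document}
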